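\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ds}{\partial\!\!\!/}

\begin{document}

\title{Vacuum fluctuations and Zeldovich's formula\\ with a calculable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In five-dimensional supergravity with sixteen or more supercharges on a twisted
circle, the vacuum energy of first order in Newton's constant $G$ is found to be
a finite sum of squares. In a ghost-free model with broken supersymmetry the mean
vacuum stress cancels identically, and the fluctuations leave
$\rho =CGm^{6}c^{2}\hbar ^{-4}$, where $m$ is the lowest nonzero mass and
$C=73728\,\beta (4)^{2}/\pi ^{9}\simeq 2.419$. Nearby twists give locally stable
de Sitter vacua obeying the same law, with any coefficient between $0$ and $C$.
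\end{abstract}

Supernova distances and the microwave background \cite{obs} point to a nearly
uniform component of the universe, dark energy, with
\begin{equation}
\rho _{DE}\simeq -p_{DE}\simeq 2.5\times 10^{-47}\ \text{GeV}^{4}  \label{obs}
\end{equation}
in units $\hbar =c=1$. A field of mass $m$ contributes a mean vacuum energy of
order $m^{4}$, which is far too large even for the electron \cite{SW}. Zeldovich
\cite{Zel} remarked that, if this mean were cancelled, the gravitational
interaction of the fluctuations should still leave
\begin{equation}
\rho \sim Gm^{6}.  \label{zel}
\end{equation}
Santos \cite{Santos} argued for eq.~(\ref{zel}) by assuming that the mean
stress-energy vanishes, conjecturing that the curvature then begins at order
$G^{2}$, and using dimensional analysis. That argument gives neither the
coefficient nor its sign. Nor does it show that $m$ is a particle mass rather
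than an ultraviolet cutoff.

Later papers by Santos \cite{Santos2} relate the effect to the two-point function
of the energy density, under further hypotheses. Wang and Wang \cite{WW} find by
power counting curvature terms of order $G^{2}$ times the sixth power of a
cutoff, and leave their sum open. The relevant two-loop graphs have been
evaluated in the four-dimensional effective theory of gravity \cite{GM}, but
there they add to a bare cosmological term that must be fixed by a separate
condition. Kaplan and Sundrum \cite{KS} cancel the mean by a symmetry, at the
price of negative-energy fields and of a remainder that depends on the cutoff.

The purpose of this paper is to derive eq.~(\ref{zel}), with its sign and
coefficient, in theories where the metric is quantized, all particles have
positive norm and energy, and no counterterm can change the answer. I use
supergravity with supersymmetry broken by Scherk--Schwarz boundary conditions
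\cite{SS}. Its one-loop energy is known \cite{DZ}. Cancellation of the one-loop
energy without supersymmetry is an idea from string theory \cite{KKS}, where the
two-loop term has proved difficult \cite{IZ}. The closest earlier calculation is
that of von Gersdorff and Hebecker \cite{GH}, who obtained finite two-loop
energies on a circle for gauge and scalar couplings, neglecting gravitational
interactions. As far as I know, the gravitational term given below is new. All
statements refer to perturbation theory in the effective theory of gravity.

Consider ungauged five-dimensional supergravity with R-symmetry $USp(\N)$, where
$\N=4,6$ or $8$ \cite{sugra}. For $\N=4$ there may also be $n$ vector multiplets,
with a flavour symmetry $O(n)$. The only coupling constant is
$\kappa ^{2}=8\pi G_{5}$. Let the coordinate $y$ have period $L$, so that
$G=G_{5}/L$, and require all fields to obey
\begin{equation}
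\Psi (x,y+L)=\gamma \,\Psi (x,y),\qquad
\gamma =(\gamma _{R},\gamma _{F})\in USp(\N)\times O(n).  \label{twist}
\end{equation}
The eigenvalues of $\gamma _{R}$ are $e^{\pm i\theta _{i}}$, $i=1,\dots ,\N/2$.
Those of $\gamma _{F}$ are pairs $e^{\pm i\varphi _{i}}$ and possibly $\pm 1$. A
component on which $\gamma =e^{i\alpha }$ has
$p_{5}\in (\alpha +2\pi \mathbb{Z})/L$ and four-dimensional masses $|p_{5}|$.

The physical states of given null momentum form a space $\mathcal{F}\otimes W$.
Here $\mathcal{F}$ is the Fock space of the fermionic oscillators
$\xi _{i\tau }$, $\tau =1,2$, supplied by the supercharges, and $\gamma _{R}$
acts on it as
$\exp [i\sum \theta _{i}(\xi _{i\tau }^{\dagger }\xi _{i\tau }-\frac{1}{2})]$.
The space $W$ is neutral under $USp(\N)$. It has dimension $1$ for $\N=8$,
dimension $2$ for $\N=6$ (where it is fermionic), and dimension $3+n$ for $\N=4$.
The supertrace of the twist is therefore
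\begin{equation}
S(\gamma )=Z\chi ,\qquad Z=\prod_{i}(2-2\cos \theta _{i}),\qquad
\chi =1,\ \ 2,\ \ 3+\tr\gamma _{F},  \label{S}
\end{equation}
in the three cases. Write the effective potential, per unit three-volume, as
$V=V_{1}+V_{2}+\dots$, the index counting loops. The first term is the mean
energy of the free fields,
\begin{equation}
V_{1}=-\frac{3}{4\pi ^{2}L^{4}}\sum_{l=1}^{\infty }\frac{S(\gamma ^{l})}{l^{5}}.
\label{V1}
\end{equation}
If it is zero, so is the pressure $-\partial V_{1}/\partial L$ along the circle.
Thus $V_{1}=0$ is precisely the hypothesis that the mean stress-energy vanishes.

The main result is the following. \textit{For every twist, the two-loop energy in
Feynman gauge is finite and equals}
\begin{equation}
V_{2}=2\pi GL^{2}\,|\nabla V_{1}|^{2},\qquad
|\nabla V_{1}|^{2}\equiv \frac{1}{2}\sum_{i}\left( \frac{\partial V_{1}}
{\partial \theta _{i}}\right) ^{2}+\sum_{i}\left( \frac{\partial V_{1}}
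{\partial \varphi _{i}}\right) ^{2}.  \label{main}
\end{equation}
\textit{Whenever the mean stress-energy vanishes, this non-negative quantity is
independent of the gauge and of the physics at the cutoff.} The proof has three
steps. I first reduce the vacuum graphs to a forward tree amplitude, then remove
the unphysical states, and finally evaluate the amplitude. The first step is a
version of the known relation between free energy and forward scattering
\cite{DMB}. It needs care because gravitational amplitudes are infinite in the
forward direction.

By Feynman gauge I mean a covariant gauge in which every field, including the
Faddeev--Popov and other gauge-fixing ghosts, has kinetic operator $\Box $ or
$\ds$. For the graviton this is de Donder gauge. For the gravitini it exists
\cite{Endo} because of the identity
\[
\bar{\psi}_{\mu }\Gamma ^{\mu \nu \lambda }\partial _{\nu }\psi _{\lambda }
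-\tfrac{3}{4}\,\bar{\psi}_{\mu }\Gamma ^{\mu }\ds\,\Gamma ^{\nu }\psi _{\nu }
=\bar{\psi}^{\prime \mu }\ds\psi _{\mu }^{\prime },\qquad
\psi _{\mu }^{\prime }=\psi _{\mu }-\tfrac{1}{2}\Gamma _{\mu }\Gamma ^{\nu }\psi _{\nu }.
\]
Every Euclidean propagator is then a polynomial divided by $p^{2}$. Let
$\int_{p}=L^{-1}\sum_{p_{5}}\int d^{4}p/(2\pi )^{4}$, regularized by continuing
the number of noncompact momentum components. Polynomials integrate to zero. The
integral $\int_{p}p_{\mu }/p^{2}$ has only a fifth component, and Poisson
summation with the propagator $1/(8\pi ^{2}|x|^{3})$ gives
\begin{equation}
j(\alpha )\equiv \int_{p}\frac{p_{5}}{p^{2}}
=\frac{3}{4\pi ^{2}L^{4}}\sum_{l=1}^{\infty }\frac{\sin l\alpha }{l^{4}}.
\label{j}
\end{equation}
This function is finite and odd.

The irreducible two-loop graphs are the figure of eight and the sunset:
\begin{equation}
\frac{V_{2}}{L}=\sum_{\alpha ,\alpha ^{\prime }}\int_{p}\int_{q}\left[
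\frac{1}{8}\frac{N_{\alpha \alpha ^{\prime }}^{(2)}}{p^{2}q^{2}}
-\frac{1}{12}\frac{N_{\alpha \alpha ^{\prime }}^{(4)}}{p^{2}q^{2}k^{2}}\right] ,
\qquad k=-p-q.  \label{graphs}
\end{equation}
The lines $p,q$ have twists $\alpha ,\alpha ^{\prime }$, and all other labels and
the Fermi signs are summed in the numerators. The vertices are those of the
uncompactified theory. Hence the numerators are rotation invariant polynomials,
homogeneous of degrees $2$ and $4$ by dimensional analysis. (No Levi-Civita
tensor can survive with only two independent momenta.)

In $N^{(2)}$ the terms in $p^{2}$ and $q^{2}$ integrate to zero, leaving a term
$2E_{\alpha \alpha ^{\prime }}\,p\cdot q$ with constant $E$. The numerator
$N^{(4)}$ is a quadratic form in $p^{2},q^{2},k^{2}$. Its mixed terms cancel two
propagators and integrate to zero. Its three square terms contribute equally, by
relabelling the lines. Let $D_{\alpha \alpha ^{\prime }}$ be the coefficient of
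$(k^{2})^{2}$. Since $k^{2}=p^{2}+q^{2}+2p\cdot q$, we get
\begin{equation}
\frac{V_{2}}{L}=\frac{1}{4}\sum_{\alpha ,\alpha ^{\prime }}
(E_{\alpha \alpha ^{\prime }}-2D_{\alpha \alpha ^{\prime }})\,
j(\alpha )j(\alpha ^{\prime }).  \label{ED}
\end{equation}
This already shows that $V_{2}$ is finite.

Now continue to $p^{2}=q^{2}=0$ and put $s=-2p\cdot q=-u$. On shell, the
numerator of a propagator is the completeness sum over one-particle states,
unphysical ones included. Closing a line thus amounts to taking a supertrace. In
the forward tree amplitude traced in this way over both particles, the contact
graphs give $E_{\alpha \alpha ^{\prime }}s$, the $s$-channel graphs give
$-D_{\alpha \alpha ^{\prime }}s$, and the $u$-channel graphs give
$-D_{\alpha ,-\alpha ^{\prime }}u$. As $j$ is odd, eq.~(\ref{ED}) becomes
\begin{equation}
\frac{V_{2}}{L}=\frac{1}{4s}\Str_{\text{all}}\left[ (J\otimes J)\,T_{0}\right] ,
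\qquad J=\frac{3}{4\pi ^{2}L^{4}}\sum_{l=1}^{\infty }
\frac{\gamma ^{l}-\gamma ^{-l}}{2i\,l^{4}},  \label{T0}
\end{equation}
where $T_{0}$ is the forward amplitude without its $t$-channel graphs.

For the second step, take the complete tree amplitude in the centre of mass frame
at scattering angle $\vartheta \neq 0$, so that $t=-s\sin ^{2}(\vartheta /2)$.
Follow it by the rotation that brings the outgoing momenta back to the incoming
ones. This defines an operator $T(\vartheta )$ on the finite-dimensional space of
incoming states.

The $t$-channel graphs contribute nothing to
$\Str_{\text{all}}[(J\otimes J)T(\vartheta )]$, at any angle. Indeed, each
contains a factor $v(\gamma )=\tr(JY)$, where the trace runs over the internal
indices of one field and $Y$ is the invariant tensor coupling it to the exchanged
field. So $v$ is a vector in the internal representation of the exchanged field,
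and
\begin{equation}
v(h\gamma h^{-1})=h\,v(\gamma ),\qquad v(\gamma ^{-1})=-v(\gamma )  \label{v}
\end{equation}
for every $h\in USp(\N)\times O(n)$. Every field is a singlet or a vector of
$O(n)$, and $h=(1,-1)$ shows that $v=0$ for a vector. Every field also lies in an
exterior power of the fundamental representation of $USp(\N)$, whose weight
vectors I call $e_{\pm i}$. Taking $h$ in the maximal torus containing
$\gamma _{R}$ shows that $v$ has zero weight. It is then a combination of
products of the forms $e_{i}\wedge e_{-i}$, and so is invariant under
$SU(2)^{\N/2}\times O(n)$. But this group contains an element that conjugates
$\gamma $ to $\gamma ^{-1}$. Therefore $v=-v=0$.

The other graphs are continuous at $\vartheta =0$, where they sum to $T_{0}$.
Moreover, for $\vartheta \neq 0$ both $T$ and $J\otimes J$ commute with the free
BRST charge, whose cohomology is the space of physical states \cite{BRST}. The
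supertrace of an even operator commuting with an odd differential equals its
supertrace on the cohomology, because the exact states cancel against their
preimages. Hence
\begin{equation}
\frac{V_{2}}{L}=\frac{1}{4s}\lim_{\vartheta \rightarrow 0}
\Str\left[ (J\otimes J)\,T(\vartheta )\right] ,  \label{phys}
\end{equation}
with the trace over physical states only.

The third step uses the supersymmetry Ward identities \cite{GPN}. The
supercharges form $\N/2$ Dirac spinors $Q_{i}$ with
$\{Q_{i},Q_{i}^{\dagger }\}\propto P^{0}+\vec{P}\cdot \vec{\Sigma}$, the four
matrices $\vec{\Sigma}$ being Hermitian and anticommuting. On the incoming states,
the two components of $Q_{i}$ with eigenvalue $+1$ of $\Sigma $ along the beam
are the oscillators $\xi _{i\tau }$ of the first particle. The other two are the
oscillators $\xi _{i\tau }^{\prime }$ of the second. In a suitable spinor basis,
a rotation by $\vartheta $ in the scattering plane rotates each pair
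$(\xi _{i\tau },\xi _{i\tau }^{\prime })$ by $\vartheta /2$. The amplitude
commutes with the supercharges, so $T$ intertwines the oscillators with their
rotated images. So does
\[
B=\exp \Big[ \frac{\vartheta }{2}\sum_{i,\tau }\big( \xi _{i\tau }^{\dagger }
\xi _{i\tau }^{\prime }-\xi _{i\tau }^{\prime \dagger }\xi _{i\tau }\big) \Big] .
\]
Thus $B^{-1}T$ commutes with all oscillators, and Schur's lemma gives
\begin{equation}
T=B\otimes A,\qquad A\ \text{acting on}\ W\otimes W.  \label{BA}
\end{equation}

We need $\Str[(\gamma \otimes \gamma ^{\prime })T]$ when $\gamma $ and
$\gamma ^{\prime }$ are replaced by two powers of the twist. In what follows a
prime on $\theta ,\varphi ,Z,\chi $ refers to the second of them. Only the part
that is odd under inversion of each argument enters eq.~(\ref{phys}). By
eq.~(\ref{BA}) the supertrace is a product $(B_{+}+B_{-})(A_{+}+A_{-})$, the signs
labelling the even and odd parts of each factor. Its odd part is
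$B_{-}A_{+}+B_{+}A_{-}$.

For one pair of oscillators, the diagonal elements of $B$ are $1$ if the two
occupation numbers agree, and $z=\cos (\vartheta /2)$ if they differ. The two
pairs with a given $i$ therefore contribute
\begin{align}
\left[ 2\cos \tfrac{\theta _{i}+\theta _{i}^{\prime }}{2}
-2z\cos \tfrac{\theta _{i}-\theta _{i}^{\prime }}{2}\right] ^{2}
={}&4(1+z)^{2}\sin ^{2}\tfrac{\theta _{i}}{2}\sin ^{2}\tfrac{\theta _{i}^{\prime }}{2}
+\frac{2t}{s}\sin \theta _{i}\sin \theta _{i}^{\prime }  \nonumber \\
&+4(1-z)^{2}\cos ^{2}\tfrac{\theta _{i}}{2}\cos ^{2}\tfrac{\theta _{i}^{\prime }}{2},
\end{align}
where I have used $1-z^{2}=-t/s$. Multiplying over $i$ gives
\begin{equation}
B_{+}=ZZ^{\prime }+O(t),\qquad
B_{-}=\frac{t}{2s}\sum_{i}\frac{\partial Z}{\partial \theta _{i}}
\frac{\partial Z^{\prime }}{\partial \theta _{i}^{\prime }}+O(t^{2}).  \label{B}
\end{equation}

Since $B_{-}$ vanishes with $t$, only the pole of $A_{+}$ matters. Its residue is
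given by the $t$-channel graphs at zero momentum transfer. There the numerator of
a fermion propagator vanishes. The vertices of an exchanged vector vanish because
no field is charged. Those of a scalar vanish because a constant scalar only
changes the kinetic terms. What remains is the graviton, which couples
universally \cite{W64}, so that $tT\rightarrow -\kappa ^{2}s^{2}$ times the
identity. Hence
\begin{equation}
tA_{+}\rightarrow -\kappa ^{2}s^{2}\chi \chi ^{\prime }.  \label{Ap}
\end{equation}

The odd part $A_{-}$ exists only for $\N=4$. It comes from the block in which both
particles belong to vector multiplets, since by $O(n)$ invariance the other
diagonal blocks give constants or multiples of $\tr\gamma _{F}$ or
$\tr\gamma _{F}^{\prime }$. That block can be read from the bosonic Lagrangian
\cite{sugra,MS}, which in Euclidean signature is
\begin{align}
\mathcal{L}={}&-\frac{R}{2\kappa ^{2}}+\frac{1}{2}(\partial \sigma )^{2}
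-\frac{1}{16\kappa ^{2}}\tr(\partial \Omega \,\partial \Omega ^{-1})
+\frac{1}{4}e^{-2\kappa \sigma /\sqrt{3}}F^{T}\Omega F  \nonumber \\
&+\frac{1}{24\kappa ^{2}}e^{-4\kappa \sigma /\sqrt{3}}\mathcal{H}^{2},\qquad
\Omega =e^{2\kappa \hat{X}},\qquad
\hat{X}=\begin{pmatrix}0&X\\ X^{T}&0\end{pmatrix}.  \label{lag}
\end{align}
Here $X$ is a $5\times n$ matrix of scalars and $F$ is a column of $5+n$ field
strengths. The three-form $\mathcal{H}$ is dual to the field strength of the
remaining vector, and $d\mathcal{H}=\kappa ^{2}F\wedge F$, contracted with the
$O(5,n)$ metric. The Riemann tensor of the scalar manifold is
\begin{equation}
\mathcal{R}(X_{1},X_{2},X_{3},X_{4})=\tfrac{1}{2}\kappa ^{2}
\tr\big( [\hat{X}_{1},\hat{X}_{2}][\hat{X}_{3},\hat{X}_{4}]\big) .  \label{riem}
\end{equation}

In multiplet $a$, the state with all oscillators empty is a complex scalar, say
$\Phi _{a}=(X_{1a}+iX_{2a})/\sqrt{2}$. On two such states $B=1$, so $A$ is the
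amplitude for $\Phi _{a}\Phi _{b}\rightarrow \Phi _{c}\Phi _{d}$. This consists
of graviton exchange and the contact term
$s\,\mathcal{R}(\Phi _{a},\bar{\Phi}_{c},\Phi _{b},\bar{\Phi}_{d})$:
\begin{align}
A_{ab\rightarrow cd}&=\kappa ^{2}\left[ \frac{su}{t}\delta _{ac}\delta _{bd}
+\frac{st}{u}\delta _{ad}\delta _{bc}
+s(\delta _{ac}\delta _{bd}+\delta _{ad}\delta _{bc}-\delta _{ab}\delta _{cd})\right]
\nonumber \\
&=-\kappa ^{2}s^{2}\left[ \frac{\delta _{ab}\delta _{cd}}{s}
+\frac{\delta _{ac}\delta _{bd}}{t}+\frac{\delta _{ad}\delta _{bc}}{u}\right] .
\label{amp}
\end{align}
Traced with $\gamma _{F}\otimes \gamma _{F}^{\prime }$, the three tensors in the
last line give $\tr(\gamma _{F}^{-1}\gamma _{F}^{\prime })$,
$\tr\gamma _{F}\tr\gamma _{F}^{\prime }$ and
$\tr(\gamma _{F}\gamma _{F}^{\prime })$. The second is even, and as
$u\rightarrow -s$ the other two yield
\begin{equation}
A_{-}\rightarrow \kappa ^{2}s\tr\big[ (\gamma _{F}-\gamma _{F}^{-1})
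\gamma _{F}^{\prime }\big]
=-\kappa ^{2}s\sum_{i}\frac{\partial \chi }{\partial \varphi _{i}}
\frac{\partial \chi ^{\prime }}{\partial \varphi _{i}^{\prime }}.  \label{Am}
\end{equation}
Combining eqs.~(\ref{B}), (\ref{Ap}) and (\ref{Am}), with the scalar product
defined in eq.~(\ref{main}), we find
\[
B_{-}A_{+}+B_{+}A_{-}\rightarrow
-\kappa ^{2}s\,\nabla S(\gamma )\cdot \nabla S(\gamma ^{\prime }).
\]
The two factors $1/i$ in $J\otimes J$ reverse the sign, and eq.~(\ref{phys})
becomes
\[
\frac{V_{2}}{L}=\frac{\kappa ^{2}}{4}\left| \frac{3}{4\pi ^{2}L^{4}}
\sum_{l=1}^{\infty }\frac{(\nabla S)(\gamma ^{l})}{l^{4}}\right| ^{2}
=\frac{\kappa ^{2}}{4}|\nabla V_{1}|^{2}.
\]
With $\kappa ^{2}=8\pi GL$ this is eq.~(\ref{main}).

It remains to show that the answer is unambiguous when $V_{1}=0$. A change of
gauge acts on the effective action as a field redefinition beginning at one loop
\cite{Nielsen}. There is no classical potential, so $V_{2}$ changes only through
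derivatives of the one-loop term with respect to constant background fields. That
term depends on them only through the volume and $L$. If it is zero, all those
derivatives are zero.

As for the cutoff, $M$, supersymmetry is broken only by the boundary condition.
The counterterms are therefore those of the supersymmetric five-dimensional
theory. They include no cosmological term, and at two derivatives they only
renormalize $G_{5}$, on which $V_{1}$ does not depend. Operators with more
derivatives, inserted in a single loop, give by rotation invariance the integral
of a polynomial in $p^{2}$, which vanishes. At two loops they are suppressed
relative to eq.~(\ref{main}) by powers of $1/ML$. Heavy particles winding the
circle are suppressed by $e^{-ML}$. This completes the proof.

The sign and normalization can be checked from eq.~(\ref{lag}) without using
supersymmetry or BRST invariance. Let $\gamma $ rotate one flavour plane by
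$\varphi $. The twisted bosons are five complex scalars and one complex vector.
They contribute $16j$ to $\partial V_{1}/\partial \varphi $, with $j=j(\varphi )$,
so their graphs should contribute $64\kappa ^{2}j^{2}$ to $V_{2}/L$. The scalar
figure of eight is $-\frac{1}{4}\mathcal{R}$ contracted with two factors
$\langle X\partial X\rangle $, which is $25\kappa ^{2}j^{2}$. The sunset with two
scalars and a graviton has numerator proportional to $p^{2}q^{2}$ and vanishes.
The other sunsets have the form
$-\frac{1}{2}\int_{p}\int_{q}N/(p^{2}q^{2}k^{2})$, with twists $\varphi $ and
$-\varphi $ on the lines $p$ and $q$. If $N=\omega \kappa ^{2}(p\cdot q)^{2}$ at
$p^{2}=q^{2}=0$, such a graph equals $\omega \kappa ^{2}j^{2}/4$. Summing over
the three transverse polarizations $e$ and $e^{\prime }$ of the vectors gives
\[
\begin{array}{ll}
\text{two vectors and a graviton:} & \omega =\sum [2+\frac{2}{3}(e\cdot e^{\prime })^{2}]=20,\\[3pt]
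\text{two vectors and }\sigma \text{:} & \omega =\sum \frac{4}{3}(e\cdot e^{\prime })^{2}=4,\\[3pt]
\text{two vectors and }\mathcal{H}\text{:} & \omega =\sum 2[1-(e\cdot e^{\prime })^{2}]=12,\\[3pt]
\text{vector, scalar and untwisted vector:} & \omega =4\times 3\times 5\times 2=120.
\end{array}
\]
In the last line the factors $3$, $5$ and $2$ count polarizations, scalars and
assignments of the twists. The total is $25+156/4=64$, as required.

I now apply eq.~(\ref{main}) to a model in which the mean cancels by counting
alone. Take $\N=4$, $n=5$ and
\begin{equation}
\gamma _{R}=-1,\qquad \gamma _{F}=(-\mathbf{1}_{3})\oplus
\begin{pmatrix}\cos \varphi &-\sin \varphi \\ \sin \varphi &\cos \varphi \end{pmatrix}.
\label{model}
\end{equation}
All gravitini are antiperiodic, so no supersymmetry survives. By eq.~(\ref{S}),
$S(\gamma ^{l})$ is zero for even $l$ and $32\cos l\varphi $ for odd $l$. Hence
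\begin{equation}
V_{1}=-\frac{24}{\pi ^{2}L^{4}}\sum_{l\ \text{odd}}\frac{\cos l\varphi }{l^{5}}.
\label{V1m}
\end{equation}
At $\varphi =\pi /2$ the twist has order four and every $S(\gamma ^{l})$
vanishes. The masses are the integer multiples of $m=\pi /2L$, and each level
contains as many bosons as fermions. The mean stress-energy is thus zero for every
$L$. The derivatives $\partial V_{1}/\partial \theta _{i}$ vanish because
$\sin l\pi =0$, whereas
\begin{equation}
\frac{\partial V_{1}}{\partial \varphi }=\frac{w}{L^{4}},\qquad
w=\frac{24\beta (4)}{\pi ^{2}},\qquad
\beta (4)=1-\frac{1}{3^{4}}+\frac{1}{5^{4}}-\dots \simeq 0.98894.  \label{w}
\end{equation}
So $V_{2}=2\pi Gw^{2}/L^{6}$, and \textit{the leading vacuum energy density of the
model is}
\begin{equation}
\rho =C\,Gm^{6},\qquad C=\frac{73728\,\beta (4)^{2}}{\pi ^{9}}\simeq 2.419.
\label{C}
\end{equation}
This is Zeldovich's formula, and the curvature it produces is of order $G^{2}$, as
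Santos conjectured. The conjecture does need two qualifications. First, all
interactions of gravitational strength contribute, and not only graviton exchange
between two stress tensors. Second, the effect can be absent: for $n=3$ and
$\gamma =(-1,-\mathbf{1}_{3})$, supersymmetry is again broken but
$V_{1}=V_{2}=0$.

The energy (\ref{C}) is not yet a cosmological constant, because it drives $L$ to
grow. A small change of the twist fixes $L$. The method of balancing a small
one-loop term against the two-loop term is taken from \cite{GH}. The use of a
negative Casimir term between two positive ones to obtain a de Sitter minimum
follows \cite{DST}; see \cite{flat} for related work on flat internal spaces.

Put $\varphi =\pi /2-\varepsilon $ with $0<\varepsilon \ll 1$. The action is
invariant under a shift of $\sigma $ accompanied by a rescaling of the vectors.
Include this symmetry in the twist, so that
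$\sigma (y+L)=\sigma (y)+\delta /\kappa $, with $\delta $ of order $\varepsilon $.
(The higher-derivative operators are taken to respect the symmetries used in the
twist.) The background $\sigma =\delta y/\kappa L$ has classical energy
$\delta ^{2}/2\kappa ^{2}L$. Adding eqs.~(\ref{V1m}) and (\ref{main}), to leading
order in $\varepsilon $,
\begin{equation}
V=\frac{\delta ^{2}}{2\kappa ^{2}L}-\frac{w\varepsilon }{L^{4}}
+\frac{\kappa ^{2}w^{2}}{4L^{7}}
=\frac{\varepsilon ^{2}}{\kappa ^{2}L}\left( \lambda -2x+x^{2}\right) ,  \label{V}
\end{equation}
where $\lambda =\delta ^{2}/2\varepsilon ^{2}$ and
$x=\kappa ^{2}w/2\varepsilon L^{3}$.

The four-dimensional Lagrangian is $LR/2\kappa ^{2}-V$, and the potential in the
Einstein frame is proportional to $V/L^{2}$, that is, to
$P(x)=x(\lambda -2x+x^{2})$. For $\lambda <4/3$ this has a nondegenerate minimum
at $x_{\ast }=(2+\sqrt{4-3\lambda })/3$. There
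$\lambda =4x_{\ast }-3x_{\ast }^{2}$, so the bracket in eq.~(\ref{V}) equals
$2x_{\ast }(1-x_{\ast })$, which is positive for $\lambda >1$. The term $x^{2}$ in
the bracket is the one that corresponds to $CGm^{6}$. Consequently, \textit{for
$1<\lambda <4/3$ and small $\varepsilon $ the model has a de Sitter vacuum,
$R_{\mu \nu }=8\pi G\rho \,g_{\mu \nu }$, in which to leading order}
\begin{equation}
\rho =-p=\eta \,C\,Gm^{6},\qquad
\eta =\frac{2\left( 1-\sqrt{4-3\lambda }\right) }{2+\sqrt{4-3\lambda }},\qquad
Gm^{2}=\frac{\pi x_{\ast }}{16w}\,\varepsilon .  \label{dS}
\end{equation}
Here $m=\pi /2L$ as before. The factor $\eta $ covers the interval $(0,1)$ and
does not depend on $\varepsilon $.

The three terms kept in eq.~(\ref{V}) are all of order $\varepsilon m^{4}$, and
those omitted are parametrically smaller. Consider first the dependence of the
loops on $\delta $. After the vectors are rescaled, $\delta $ enters only through
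the constant gradient $\partial \sigma $. The one-loop term linear in this
gradient is a combination of integrals $\int_{p}p\cdot \partial \sigma /p^{2}$. It
involves $\tr J$ over the internal indices of each field, which is zero because
the eigenvalues of $\gamma $ come in conjugate pairs. The first correction is thus
of order $\delta ^{2}m^{4}$. Three-loop terms, $G^{2}m^{8}$, and one-loop
curvature terms, $m^{2}R$, are likewise of order $\varepsilon ^{2}m^{4}$, up to
logarithms. Higher-derivative operators give relative corrections in powers of
$m/M$, which is proportional to $\varepsilon ^{1/3}$ at fixed $\kappa $ and $M$. A
nondegenerate minimum persists under such corrections, and the relative error in
eq.~(\ref{dS}) tends to zero with $\varepsilon $.

This vacuum is locally stable and has no massless scalar. Bosons with
$p_{5}\neq 0$, which include all the scalars $X$, have masses of order $m$ or
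more, far above the Hubble rate $H\sim \varepsilon m$. The others are the
graviton, the radius, the Kaluza--Klein vector, the zero mode $\sigma _{0}$, and
the zero modes of the six vectors of the gravity multiplet. A local translation of
$y$ shifts $\sigma _{0}$, which is therefore absorbed by the Kaluza--Klein vector.
Each of the six vectors has a $y$ dependence $e^{\nu \delta y/L}$ with real
$\nu \neq 0$. Then
$F_{\mu 5}\propto \partial _{\mu }A_{5}-(\nu \delta /L)A_{\mu }$, and $A_{5}$ is
absorbed too. These seven vectors acquire positive squared masses from their
kinetic terms. Finally, in terms of the canonically normalized radius field
$\phi $ we have $x\propto \exp (-\sqrt{48\pi G}\,\phi )$, so that
\begin{equation}
m_{\phi }^{2}=18H^{2}\,\frac{x_{\ast }^{2}P^{\prime \prime }(x_{\ast })}{P(x_{\ast })}
=36H^{2}\,\frac{1-\eta }{\eta }>0.
\end{equation}

To sum up, in these theories vacuum fluctuations with zero mean produce at order
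$G$ a finite and non-negative energy, eq.~(\ref{main}). It takes Zeldovich's form
with the coefficient (\ref{C}), and it supports the de Sitter vacua (\ref{dS}).
Equating eqs.~(\ref{obs}) and (\ref{C}) would give $m\simeq 34$ MeV, but I do not
claim that the model describes the observed universe. It does not contain the
known particles, and it does not explain the value $\varepsilon \sim 10^{-40}$
that would be needed. The de Sitter vacua also use continuous twists, which
supergravity allows but a completion with a discrete duality group would not.

\begin{thebibliography}{99}

\bibitem{obs} A. G. Riess et al., Astron. J. \textbf{116}, 1009 (1998);
S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999); Planck
Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).

\bibitem{SW} S. Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).

\bibitem{Zel} Ya. B. Zeldovich, JETP Lett. \textbf{6}, 316 (1967); Sov. Phys.
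Usp. \textbf{11}, 381 (1968).

\bibitem{Santos} E. Santos, \textit{Quantum vacuum fluctuations and dark energy},
arXiv:0812.4121.

\bibitem{Santos2} E. Santos, arXiv:1006.5543; arXiv:1505.02295; arXiv:2412.06876.

\bibitem{WW} Q. Wang and S.-J. Wang, \textit{Nonlinear gravitational
backreactions on the cosmological constant problem}, arXiv:2612.09813.

\bibitem{GM} J. Gegelia and U.-G. Mei\ss ner, Phys. Rev. D \textbf{100}, 046021
and 124002 (2019); E. Epelbaum, J. Gegelia, U.-G. Mei\ss ner and L. Neuhaus,
arXiv:2405.09301.

\bibitem{KS} D. E. Kaplan and R. Sundrum, JHEP \textbf{07} (2006) 042.

\bibitem{SS} J. Scherk and J. H. Schwarz, Phys. Lett. B \textbf{82}, 60 (1979);
Nucl. Phys. B \textbf{153}, 61 (1979).

\bibitem{DZ} G. Dall'Agata and F. Zwirner, \textit{One-loop effective potential
in Scherk--Schwarz compactifications of pure $d=5$ supergravities},
arXiv:2401.02480.

\bibitem{KKS} S. Kachru, J. Kumar and E. Silverstein, Phys. Rev. D \textbf{59},
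106004 (1999); J. A. Harvey, Phys. Rev. D \textbf{59}, 026002 (1999);
V. Larotonda, M. Montero and M. Tartaglia, arXiv:2602.07113.

\bibitem{IZ} R. Iengo and C.-J. Zhu, JHEP \textbf{04} (2000) 028; S. Abel and
R. J. Stewart, Phys. Rev. D \textbf{96}, 106013 (2017).

\bibitem{GH} G. von Gersdorff and A. Hebecker, \textit{Radius stabilization by
two-loop Casimir energy}, arXiv:hep-th/0504002.

\bibitem{sugra} E. Cremmer, in \textit{Superspace and Supergravity}, eds.
S. W. Hawking and M. Ro\v{c}ek (Cambridge University Press, 1981); M. Awada and
P. K. Townsend, Nucl. Phys. B \textbf{255}, 617 (1985).

\bibitem{DMB} R. Dashen, S.-K. Ma and H. J. Bernstein, Phys. Rev. \textbf{187},
345 (1969); S. Caron-Huot, JHEP \textbf{05} (2011) 080; P. Baratella,
J. Elias Mir\'{o} and E. Gendy, arXiv:2408.06729.

\bibitem{Endo} R. Endo, Class. Quantum Grav. \textbf{12}, 1157 (1995).

\bibitem{BRST} T. Kugo and I. Ojima, Prog. Theor. Phys. Suppl. \textbf{66}, 1
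(1979); I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B \textbf{102}, 27 (1981).

\bibitem{GPN} M. T. Grisaru, H. N. Pendleton and P. van Nieuwenhuizen, Phys. Rev.
D \textbf{15}, 996 (1977).

\bibitem{W64} S. Weinberg, Phys. Rev. \textbf{135}, B1049 (1964).

\bibitem{MS} J. Maharana and J. H. Schwarz, Nucl. Phys. B \textbf{390}, 3 (1993).

\bibitem{Nielsen} N. K. Nielsen, Nucl. Phys. B \textbf{101}, 173 (1975).

\bibitem{DST} G. B. De Luca, E. Silverstein and G. Torroba, SciPost Phys.
\textbf{12}, 083 (2022).

\bibitem{flat} S. Parameswaran and M. Serra, arXiv:2407.16781; B. Valeixo Bento
and M. Montero, arXiv:2507.02037.

\end{thebibliography}

\end{document}
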